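\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\U{\mathcal U}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\PP{\mathbb P}
\def\dd{\mathfrak d}
\def\g{\mathfrak g}
\def\PGL{\operatorname{PGL}}
\def\DCF{\operatorname{DCF}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}
\def\aut{\operatorname{Aut}}
\def\gr{\operatorname{gr}}
\def\ch{\operatorname{Ch}}
\def\Ann{\operatorname{Ann}}
\def\Sym{\operatorname{Sym}}
\def\nmdeg{\operatorname{nmdeg}}

\title[Nonminimality for partial differential equations]{The degree of nonminimality of a partial differential equation is at most~$3$}
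\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that, in differentially closed fields of characteristic zero with several commuting derivations, a stationary type of Lascar rank at least~$2$, finite or infinite, has a nonalgebraic forking extension over two of its realisations. There is one family of exceptions, modelled on the Riccati equation, where three realisations are needed. Consequently, if any four distinct nonalgebraic solutions of a system of algebraic partial differential equations are independent, then so are any number of them. Away from the Riccati case three suffice.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A type that is not minimal always reveals this over finitely many of its own realisations. In~\cite{FM}, looking for a general way to prove minimality of differential equations, Freitag and Moosa proposed to count them:

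\begin{definition}
Let $p\in S(A)$ be stationary with $U(p)>1$. Then $\nmdeg(p)$, its {\em degree of nonminimality}, is the smallest $n$ such that $p$ has a nonalgebraic forking extension over $A$ together with $n$ realisations of $p$.
\end{definition}

Freitag, Jaoui and Moosa~\cite{FJM} proved that $\nmdeg(p)\leq2$ for types of finite rank in $\DCF_{0,m}$, the theory of differentially closed fields of characteristic zero with commuting derivations $\Delta=\{\delta_1,\dots,\delta_m\}$. This is a companion to their theorem~\cite{three} that, for an ordinary differential equation of order at least two, independence of any three solutions implies independence of any number. Such bounds are not formal: every degree occurs in $\omega$-stable theories~\cite{BFM}.

When $m=1$ the finite rank hypothesis is harmless. When $m>1$ it excludes much of the subject, beginning with every linear equation whose solutions depend on an arbitrary function. We remove the hypothesis, and find that the bound of~$2$ then fails in exactly one way.

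Work in a sufficiently saturated $\U\models\DCF_{0,m}$. A subspace $\dd$ of the $\U$-span $\U\Delta$ is {\em involutive} if it is closed under commutators. Its common kernel $\C_\dd$ is a {\em field of constants}. The smallest such field is $\C=\C_{\U\Delta}$, and all the others have infinite rank.

\begin{definition}
A stationary type over $A$ is {\em of Riccati type} if, for some $\acl(A)$-definable field of constants $F$, it is interalgebraic over $\acl(A)$ with an $F$-internal type whose binding group action is that of $\PGL_2(F)$ on $\PP^1(F)$.
\end{definition}

\begin{theorem*}
Let $p$ be any stationary type in $\DCF_{0,m}$ with $U(p)>1$. Then $\nmdeg(p)\leq2$, unless $p$ is of Riccati type, in which case $\nmdeg(p)=3$.
\end{theorem*}

The exception occurs for every $m\geq2$; see Remark~\ref{example}. Call tuples {\em independent} over a differential field $k$ if the differential fields they generate are algebraically independent over $k$. We obtain the extension of~\cite{three} to partial differential equations, with no restriction on the size of the solution space.

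\begin{corollary*}
Consider a system of algebraic partial differential equations over a differential field $k$, and its solutions in $\U$ that are not algebraic over $k$. If any four distinct such solutions are independent over $k$, then so are any finite number. If no solution is of Riccati type over $\acl(k)$, then four may be replaced by three.
\end{corollary*}

The argument of~\cite{FJM} passes to a type internal to $\C$ and studies its binding group. In infinite rank there are two obstacles. First, Moosa, Pillay and Scanlon~\cite{MPS} relate a non locally modular regular type only to a linear equation, and we need a field. This preliminary step is taken in Section~\ref{fields}; compare S\"uer's study of the heat equation~\cite{Suer}.

The second obstacle is the main one. A type internal to $\C_\dd$ can have trivial binding group and still have degree of nonminimality greater than one. Such a type describes a geometric structure on the space of leaves of $\dd$, and its symmetries form a Lie pseudogroup rather than a definable group. In Section~\ref{pseudo} we show that two realisations always suffice for these types. We use an infinitesimal form of Malgrange's Galois groupoid~\cite{Malgrange}, and the idea, going back to Cartan and to~\cite{GQS}, that an infinite pseudogroup is controlled by its symbols of rank one. What we need of that theory is proved directly. The reduction by fibrations and the use of Knop's theorem follow~\cite{FM,FJM}. For a recent use of K\"ahler differentials to prove independence of solutions of a partial differential equation, see~\cite{Kowalski}.

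\bigskip
\section{From linear equations to fields}
\label{fields}

\noindent
Parameter sets are differential fields, and $Ba$ stands for $B\langle a\rangle$. General stability theory is used as in~\cite{GST}.

Let $D=\U[\Delta]$. The {\em dimension} of a finitely generated $D$-module is the degree of its Hilbert polynomial, and that of an element $u$ is the dimension of $Du$. Fix $\ell\geq0$. We say {\em small} for ``zero or of dimension less than $\ell$''. In dimension at most $\ell$, let $e$ be $\ell!$ times the coefficient of degree $\ell$ in the Hilbert polynomial. It is an integer, additive in exact sequences. A module of dimension $\ell$ is {\em critical} if its proper quotients are small (compare the almost simple groups of~\cite{CS}). Any two nonzero submodules of a critical module meet nontrivially. Every nonzero module has a cyclic submodule that is critical for some $\ell$. Tensor products are over $\U$ unless otherwise indicated, with $\Delta$ acting by the Leibniz rule.

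The K\"ahler differentials $\Omega_B=\Omega_{\U/B}$ form a $D$-module, with $\delta(u\,dv)=\delta u\,dv+u\,d\delta v$. For a tuple $a$, the Hilbert polynomial of $D\,da\subseteq\Omega_B$ is the Kolchin polynomial of $a$ over $B$, see~\cite{Johnson}. So we may speak of the dimension of $a$ over $B$, of $a$ being small over $B$, and of $e(a/B)$. We have $\Omega_{Ba}=\Omega_B/D\,da$, whence $e(ab/B)=e(a/B)+e(b/Ba)$. Also, $a$ and $b$ are independent over $B$ exactly when $D\,da\cap D\,db=0$.

The definable subgroups of $(\U,+)$ are the solution sets of left ideals $I\subseteq D$. If $I$ is defined over $B$, a solution $a$ is generic over $B$ exactly when the map $D/I\to\Omega_B$, $1\mapsto da$, is injective. If $D/I$ is critical, then nongeneric solutions are small, and a generic solution stays generic over any small tuple. In particular the generic type is regular.

Let $\dd$ be involutive of codimension $\ell$. As $\U$ is differentially closed, the Frobenius theorem holds: there are $z_1,\dots,z_m\in\U$ with invertible Jacobian such that $m-\ell$ of the dual derivations $\partial/\partial z_i$ span $\dd$. Likewise, a finite dimensional vector space with an integrable $\dd$-connection has a basis killed by $\dd$. The module $D/D\dd$ is critical with $e=1$, and each of its nonzero elements has characteristic variety $\dd^\perp$. Hence distinct fields of constants have orthogonal generic types.

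For a filtered ring $R$, write $\sigma$ for the principal symbol. For $u$ in an $R$-module, put $\chi(u)=\gr R/\sigma(\Ann u)$. The following is a form of microlocalisation.

\begin{lemma}
\label{saturate}
Suppose $R$ is nonnegatively filtered with $\gr R$ left noetherian, and $\N$ is a Serre class of finitely generated graded $\gr R$-modules, closed under shifts. Then every finitely generated $R$-module $N$ has an exhaustive module filtration $(\Phi_i)_{i\in\mathbb Z}$ such that no nonzero graded submodule of $\gr^\Phi N$ is in $\N$, and $\chi(u)\in\N$ for all $u\in\bigcap_i\Phi_i$.
\end{lemma}

\begin{proof}
Let $\widetilde R=\bigoplus R_ih^i$ be the Rees ring, which is noetherian, and let $\widetilde N\subseteq N[h^{\pm1}]$ be the Rees module of a good filtration. Call a graded module {\em negligible} if it has a finite filtration whose factors are killed by $h$ and lie in $\N$. Let $N'=\bigoplus\Phi_ih^i$ be the sum of the graded submodules $Y\supseteq\widetilde N$ with $Y/\widetilde N$ negligible. By noetherianity $N[h^{\pm1}]/N'$ has no nonzero negligible submodule, and $\gr^\Phi N\cong h^{-1}N'/N'$ embeds in it.

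Now let $u\in\bigcap\Phi_i$ and $Y=\widetilde Ru$. Being finitely generated, $\widetilde N\cap Y[h^{-1}]$ lies in some $h^{-n}Y$. So the negligible module $(h^{-n-1}Y+\widetilde N)/\widetilde N$ maps onto $h^{-n-1}Y/h^{-n}Y$, which is a shift of $\chi(u)$.
\end{proof}

Suppose $R\subseteq D$ is generated over $\U$ by commuting, linearly independent elements of $\U\Delta$, and is filtered by giving these positive rational weights (rescaled to be integers). Then $\gr R$ is a polynomial ring. Let $\ch(u)$ be the support of $\chi(u)$. Its dimension is that of $Ru$, whatever the weights.

\begin{lemma}
\label{linear}
For such $R$, let $t=\sum f_i\otimes g_i\in N_1\otimes N_2$ with the $g_i$ linearly independent. Suppose $t$ has dimension at most $\ell$, and $N_2$ has no nonzero small element. Then every component $\Sigma$ of $\ch(f_1)$ of dimension at least $\ell$ is an $\ell$-dimensional linear subspace, contained in $\ch(g)$ for some nonzero $g\in N_2$.
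\end{lemma}

\begin{proof}
We may assume the $N_i$ finitely generated. Apply Lemma~\ref{saturate} to $N_1$ with the modules whose support does not contain $\Sigma$, and to $N_2$ with those of dimension less than $\ell$. The second filtration is separated, and $f_1$ survives in the separated quotient of the first. So $t$ has a nonzero leading term $\bar t\in E_1\otimes E_2$, where $E_i\subseteq\gr N_i$ is graded and finitely generated.

Each $E_i$ has a finite filtration whose factors are torsion-free modulo associated primes of $E_i$. As $\U$ is algebraically closed, it follows that the annihilator of $\bar t$ vanishes on $\Sigma_1\times\Sigma_2$, for the varieties $\Sigma_i$ of some associated primes. These contain the origin. By construction $\Sigma_1\supseteq\Sigma$, $\dim\Sigma_2\geq\ell$, and $\Sigma_2\subseteq\ch(g)$ for some $g\neq0$.

If $Pt=0$ then $\sigma(P)(\xi+\eta)$ kills $\bar t$. Hence $\Sigma_1+\Sigma_2\subseteq\ch(t)$. By dimension, $\Sigma$, $\Sigma_1$, $\Sigma_2$ and the closure of $\Sigma_1+\Sigma_2$ coincide. So $\Sigma$ is closed under addition, and is therefore linear.
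\end{proof}

\begin{lemma}
\label{tensor}
Suppose $M_1$ is a $D$-module with no nonzero small element, $M_2$ is critical, and some nonzero $t\in M_1\otimes M_2$ has dimension at most $\ell$. Then there is an involutive $\dd$ of codimension $\ell$ such that every nonzero submodule of $M_2$ has a nonzero element killed by $\dd$.
\end{lemma}

\begin{proof}
Write $t=\sum f_i\otimes g_i$ with both families linearly independent. By Lemma~\ref{linear} for the order filtration of $D$, each $f_i$ has dimension $\ell$, and $\ch(f_1)$ has a component $\Sigma=\dd^\perp$ with $\dd\subseteq\U\Delta$ of codimension $\ell$. By Gabber's theorem~\cite{Gabber}, the ideal of a component of a characteristic variety is closed under the Poisson bracket. So $\dd$ is involutive.

Choose a commuting basis of $\U\Delta$ containing a basis of $\dd$, and let $R_0$ be generated by the other $\ell$ derivations. By the Ore condition, the elements of $M_2$ that are torsion over the ring generated by any part of this basis form a $D$-submodule. As $\Sigma\subseteq\ch(g)$ for some $g\in M_2$, the module $M_2$ is not $R_0$-torsion. Being critical, it is $R_0$-torsion-free.

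It suffices to find, for each basis element $\partial$ of $\dd$, a nonzero $\U[\partial]$-torsion element of $M_2$. Indeed, every nonzero submodule will then contain a nonzero element that is torsion for all these $\partial$. That element generates a finite dimensional $\dd$-stable subspace, which has a basis killed by $\dd$.

So let $R=R_0[\partial]$, and let $P=\sum a_j\partial^j\in R$ be nonzero, of least degree in $\partial$, with $Pf_1=0$. By division, every $P'\in R$ killing $f_1$ satisfies
\begin{equation}
\label{division}
aP'\in RP\quad\text{for some nonzero }a\in R_0.
\end{equation}
Give $\partial$ a rational weight $s\in(0,1)$ and the other generators weight $1$. By~\eqref{division}, an irreducible factor of $\sigma(P)$ involving $\sigma(\partial)$ defines an $\ell$-dimensional component of $\ch(f_1)$. By Lemma~\ref{linear} the factor is linear, and by homogeneity it is a multiple of $\sigma(\partial)$. So $\max_j(\operatorname{ord}a_j+sj)$ is attained only once for each such $s$. Hence a single index $j_0$ attains it throughout $[0,1]$. Moreover $j_0>0$, since the symbol of $P$ for $s=1$ vanishes on $\Sigma$.

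Now take $s=0$, so that $\gr R=\U[\partial][\eta]$, where $\eta$ lists the symbols of the generators of $R_0$. Then $\sigma(P)$ has positive degree in $\partial$, and~\eqref{division} shows that $\chi(f_1)$ is not $\U[\eta]$-torsion. Lemma~\ref{saturate} gives a filtration of $N=\sum Rf_i$ such that $\gr N$ is $\U[\eta]$-torsion-free and $f_1$ survives in the separated quotient. Filtering $N\otimes M_2$ through the first factor, $t$ has a nonzero leading term $\bar t\in\gr N\otimes M_2$. Here $\eta$ acts on the first factor and $\partial$ acts by the Leibniz rule.

Put $\kappa=\U(\eta)$ and $E=\kappa\otimes_{\U[\eta]}\gr N$. Both $t$ and the elements of $N$ are killed by nonzero elements of $R$. So $E$ is $\kappa[\partial]$-torsion, and so is $\bar t\in E\otimes_\kappa(\kappa\otimes M_2)$. Contracting $\bar t$ with the dual of a finite dimensional $\partial$-stable subspace of $E$ yields a nonzero $\kappa[\partial]$-torsion element of $\kappa\otimes M_2$. Clearing denominators and taking leading coefficients in $\eta$ gives the required element of $M_2$.
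\end{proof}

\begin{proposition}
\label{dichotomy}
A regular type that is not locally modular is nonorthogonal to the generic type of a field of constants.
\end{proposition}

\begin{proof}
By the main theorem of~\cite{MPS}, the type is nonorthogonal to the regular generic type $q$ of a definable subgroup of $(\U,+)$, and $q$ is again not locally modular. Let $M=D/I$ be the corresponding module. Passing to a cyclic critical submodule replaces the group by a nontrivial quotient, so we may assume $M$ is critical, of dimension $\ell$. Take $q$ over an $\aleph_1$-saturated model $K$, so that $M=\U\otimes_KM_K$.

As the geometry of $q$ is not modular, there are independent realisations $a=(a_1,a_2)$, and a field $L$ generated over $K$ by realisations, with the following properties: $a_1$ is generic over $L$, $a_2$ is small over $La_1$, and no realisation of $q$ is small over both $Ka$ and $L$.

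Let $\overline\Omega_B$ be $\Omega_B$ modulo its small elements. Let $\rho:M\oplus M\to\overline\Omega_L$ send the generators to $da_1,da_2$, and let $N$ be its kernel and $M_2$ its image. Then $M_2$ contains $M$ with small quotient, so it is critical. The map $u\otimes v\mapsto du\otimes\rho(v)$, for $u\in\U$ and $v\in M_K^2$, restricts to a $D$-linear map
$$\kappa:N\longrightarrow\overline\Omega_K\otimes M_2.$$
If $\kappa\neq0$, then Lemma~\ref{tensor} gives a nonzero $v\in M$ killed by an involutive $\dd$ of codimension $\ell$. Then $Dv\cong D/D\dd$, so $v$ maps $q$ to the generic type of $\C_\dd$, as desired.

Suppose $\kappa=0$. Choose $n=v_0-\sum c_iv_i\in N$, with $v_0,v_1,\ldots\in M_K^2$ linearly independent over $K$ and $\rho(v_1),\rho(v_2),\dots$ linearly independent over $\U$. As $\kappa(n)=0$, each $c_i$ is small over $K$. Let $b=v_0(a)-\sum c_iv_i(a)$. Modulo small elements, $db$ is the image of $n$ under the map sending the generators to $da_1,da_2$. So $b$ is small over $Ka$ and over $L$, but not over $K$. In particular $\tp(b/K)$ is nonorthogonal to $q$. By saturation of $K$, some realisation of $q$ forks with $b$. It is small over $Kb$, hence over both $Ka$ and $L$, a contradiction.
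\end{proof}

\bigskip
\section{The proof}

\noindent
We use the following results on definable groups.

\begin{fact}
\label{groups}
\begin{itemize}
\item[(a)] A connected definable group embeds definably in an algebraic group \textup{(\cite{Pillay}; the proof applies to any $m$)}.
\item[(b)] A connected, Zariski dense, definable subgroup of a simple Chevalley group $H(\U)$ is conjugate to $H(F)$ for a field of constants $F$ \textup{(\cite{Cassidy})}.
\item[(c)] In characteristic zero, the only faithful $2$-transitive action of a simple algebraic group is that of $\PGL_{n+1}$ on $\PP^n$ \textup{(\cite{Knop})}.
\item[(d)] The Kolchin closure of a cyclic subgroup of an algebraic group has dimension $0$, that is, finite transcendence degree \textup{(see~\cite{Buium})}.
\end{itemize}
\end{fact}

For (d) with several derivations, note that the jet groups of a commutative algebraic group $H$ are extensions of $H$ by vector groups. In such an extension the Zariski closure of a cyclic subgroup has dimension at most $2\dim H+1$.

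Fix $p\in S(A)$ with $U(p)>1$ and $\nmdeg(p)>2$. We will show that $p$ is of Riccati type. We may assume $A=\acl(A)$, and may replace $p$ by an interalgebraic type. Let $\ell$ be the dimension of $p$, to which ``small'' now refers, and let $d=e(p)$. By~\cite{FJM} the rank of $p$ is infinite, so $\ell\geq1$. Fix independent $a,b\models p$. As $\nmdeg(p)>1$, we have by~\cite{FM} that
\begin{itemize}
\item[($*$)] if $c\in\acl(Aa)\setminus A$ then $a\in\acl(Ac)$.
\end{itemize}

\begin{lemma}
\label{foreign}
\begin{itemize}
\item[(a)] If $a$ is independent from $B\supseteq A$, then it is independent over $B$ from every tuple that is small over $B$.
\item[(b)] No tuple $\theta$ from $Aab$ has a conjugate $\theta'$ over $Aa$ that is small and nonalgebraic over $Aab$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose $a$ forks with $u$, which is small over $B$. The canonical base $c$ of $\tp(Bu/\acl(Aa))$ is in $\acl(Aa)\setminus A$. It is definable from a Morley sequence $(B_iu_i)$, and $a$ is independent from $(B_i)$ over $A$. So $c$ is small over $A$, and by~($*$) so is $a$, which is absurd.

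(b) Choose $c$ with $(c,\theta')\equiv_{Aa}(b,\theta)$. Then $\theta'$ is in $Aac$. So $c$ is nonalgebraic over $Aab$, and by (a) it forks with $ab$. This contradicts $\nmdeg(p)>2$.
\end{proof}

\subsection{The locally modular case}
\label{modular}
Suppose every regular type nonorthogonal to $p$ is locally modular. By ($*$) and the existence of semiregular quotients~\cite[Chapter~7]{GST}, $p$ is domination equivalent to a power of a regular type $r$.

We claim that $p$ is regular. If not, take a stationary extension $q\in S(B)$ of least rank among those nonorthogonal to $r$, with $B$ finitely generated over $A$. Such a $q$ is regular, so it forks over $A$. Let $c\models q$, let $K\supseteq A$ be an $\aleph_1$-saturated model independent from $Bc$, and take $r$ over $K$, where its geometry is modular. Now $c$ forks with $B$ over $K$. Applying modularity to their regular decompositions, we find $u\models r$ forking over $K$ with both $c$ and $B$. As $\tp(u/KB)$ is orthogonal to $q$, we have $c\models q|KBu$. Let $c'\models q|KBuc$. Both $c$ and $c'$ fork over $K$ with $u$, which has weight one, so they fork with each other over $K$. But $cc'$ is independent from $K$ over $A$. So $c'$ forks with $c$ over $A$, giving $\nmdeg(p)=1$.

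Thus $p$ is regular. By Hrushovski~\cite{Hrushovski}, its geometry is either trivial, or else affine or projective over a division ring. In the latter case the same ring coordinatises the geometry of a connected commutative definable group with regular generic type. That group has finite $2$-torsion by Fact~\ref{groups}(a). So for independent generics $x,y$, the points $x,y,x+y,x+2y$ are distinct and collinear, and the ring is not $\mathbb F_2$.

In every case, then, closures are obtained by repeatedly joining pairs of points by lines. As $\nmdeg(p)>2$, the points of a line are algebraic over any two that span it. So $p$ has no nonalgebraic forking extension over any set of realisations, contradicting $U(p)>1$.

\medskip
By Proposition~\ref{dichotomy}, $p$ is therefore nonorthogonal to the generic type of some $F=\C_\dd$. That generic type is nonorthogonal to its $A$-conjugates, so $\dd$ is defined over $A$. By ($*$) we may assume that $p$ is $F$-internal. It follows that $\dd$ has codimension $\ell$. Let $G$ be the identity component of the binding group of $p$ relative to $F$.

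\subsection{When the binding group has infinite orbits}
\label{binding}
Suppose $Ga$ is infinite. By ($*$) its code is in $A$, so $S=p(\U)$ is a single definable orbit.

\begin{claim}
\label{notregular}
No connected $A$-definable subgroup of $G$ is transitive on $S$ with finite stabilisers.
\end{claim}

\begin{proof}
Such a subgroup has an element $g\in\acl(Aab)$ with $ga=b$. This element is generic in the subgroup, so it has infinite order. Let $Z$ be the smallest definable subgroup containing $g$. By Fact~\ref{groups}(d), $Za$ is an infinite set of small points, defined over $\acl(Aab)$. This contradicts $\nmdeg(p)>2$.
\end{proof}

The orbit $G_ab$ is $Aab$-definable, so it is finite or generic. If it is finite, the identity component of $G_a$ fixes all generic points and so is trivial, against the claim. Hence it is generic, and its complement is finite because $\nmdeg(p)>1$. As in~\cite{FJM}, forking is now a definable equivalence relation on $S$ with finite classes. Passing to the quotient, we may assume $G$ is $2$-transitive.

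Nontrivial normal subgroups of $G$ are transitive. If two definable ones commute, possibly equal, then they act regularly and are the only minimal definable normal subgroups. They are then connected and $A$-definable, against the claim. So no two commute.

Embed $G$ densely in an algebraic group $H$ of least dimension. As $G$ is centreless, we may factor out the finite centre of $H$. Every nontrivial normal algebraic subgroup of $H$ then meets $G$ nontrivially, so $H$ is simple. By Fact~\ref{groups}(b) we may take $G=H(F')$ for a field of constants $F'$.

Since $G$ embeds in a power of $S$ and $G_a$ is transitive on $S\setminus\{a\}$, both $G$ and $G_a$ have dimension $\ell$. If $G_a$ were Zariski dense, Fact~\ref{groups}(b) would give $e(G_a)=\dim H=e(G)$, making $S$ small. So $G_a$, being maximal, is Zariski closed in $H(F')$. By Fact~\ref{groups}(c), the action is that of $\PGL_{n+1}(F')$ on $\PP^n(F')$. If $n\geq2$, the line through $a$ and $b$ is the complement of the generic orbit of $G_{ab}$, so it is an infinite nongeneric $Aab$-definable set. Hence $n=1$, and $F'=F$ by nonorthogonality. The full binding group acts definably and normalises $G$, so it equals $G$. Thus $p$ is of Riccati type.

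\subsection{When the binding group has finite orbits}
\label{pseudo}
It remains to show that this case is impossible. Here $a\in\acl(AF)$, so we may assume that $a$ is a tuple from $A\langle F\rangle$.

First,
\begin{equation}
\label{noinv}
Aab\cap F\subseteq A.
\end{equation}
Otherwise, taking a coefficient of a minimal polynomial and exchanging $a$ and $b$ if necessary, we find $f\in Aab\cap F$ outside $\acl(Aa)$. By Lemma~\ref{foreign}(a), $f$ is generic in $F$ over $Aa$. Then $f+\lambda$, for generic $\lambda\in\C$, violates Lemma~\ref{foreign}(b).

Let $V=\U\Delta/\dd$. The gradient $\nabla h$ of any $h\in F$ lies in $V^*=\dd^\perp$. A {\em coordinate system} is a tuple $y\in F^\ell$ whose gradients form a basis of $V^*$. The dual basis $\partial_1,\dots,\partial_\ell$ of $V$ lifts to derivations commuting with each other and with a basis of $\dd$. These preserve $F$. We also fix $\ell$ members of $\Delta$ that give a basis of $V$, and call the derivatives they generate {\em transversal}.

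Let $B\supseteq A$. For $h\in F$ put
$$d^\flat h=dh-\sum_j(\partial_jh)\,dy_j\in\Omega_B.$$
The span $H_B$ of these forms consists of the $\sum c_i\,dh_i$ with $\sum c_i\nabla h_i=0$, so it does not depend on $y$. It is a $D$-submodule, because $\delta(d^\flat h)=\sum_j(\delta y_j)\,d^\flat\partial_jh$ for $\delta\in\Delta$. Define
$$\M_B=(D\,dy+H_B)/H_B,\qquad g_B=e(\M_B).$$
One should think of $\M_B$ as the linear forms on the transversal vector fields that preserve all the structure defined over $B$.

Recall that a $\dd$-stable field is linearly disjoint from $F$ over their intersection. So~\eqref{noinv} implies that $Aab$ and $A(F)$ are algebraically independent over $A$. Hence $D\,da\oplus D\,db$ meets $H_A$ trivially, and embeds in $\M_A$. Therefore
\begin{equation}
\label{count}
g_A=g_{Aa}+d=g_{Aab}+2d.
\end{equation}

The module $\M_B$ is canonically generated by $V^*$, via $\nabla h\mapsto dh$. So its associated graded module is $(\Sym V\otimes V^*)/J_B$ for a canonical graded submodule $J_B$. We view the elements of $J_B$ as functions of $(\xi,v)\in V^*\times V$, linear in $v$. For Zariski generic $\xi$, let $\g_B(\xi)\subseteq V$ be their common kernel. It has dimension $g_B$, and it decreases as $B$ grows. Let $W_B$ be the span of these subspaces.

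By a {\em $B$-tensor} we mean an element or subspace of a tensor construction on $V$ that is $\aut(\U/B)$-invariant and is defined over $F$ in the basis $(\partial_j)$. We apply the term also to objects coded by these, such as subvarieties and forms on subquotients. The relations among the $dy_j$ in $\M_B$ form a subspace of $\U[\partial_1,\dots,\partial_\ell]^\ell$ that is stable under applying $\dd$ to coefficients. It is therefore defined over $F$. So the graded pieces of $J_B$, and $W_B$, are $B$-tensors.

\begin{lemma}
\label{rankone}
Let $\xi$ be generic and $v\in\g_B(\xi)$. Then every $B$-tensor is preserved by the invertible maps $1+t\,v\otimes\xi$ of $V$, for $t\in\U$.
\end{lemma}

\begin{proof}
Let $Y=(\delta_iy_j)$ be the transversal Jacobian. A coordinate of the tensor in the basis $(\partial_j)$, or a ratio of Pl\"ucker coordinates, is an element $h=\varphi(Y)$ of $F$, with $\varphi$ rational over $B$. The relation $d^\flat h=0$ in $\M_B$ has first order part
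$$\sum_{i,j}\frac{\partial\varphi}{\partial Y_{ij}}(Y)\,\delta_i\,dy_j.$$
Its symbol vanishes at $(\xi,v)$. But the value of that symbol is the derivative of $\varphi$ along the infinitesimal change of basis $v\otimes\xi$. So $v\otimes\xi$ lies in the Lie algebra of the stabiliser of the tensor.
\end{proof}

\begin{lemma}
\label{cartan}
Suppose $g_B\geq1$, and write $W=W_B$ and $\g=\g_B$.
\begin{itemize}
\item[(a)] Every nonzero subspace of $V$ that is a $B$-tensor contains $W$.
\item[(b)] If $f\in F$ and $\nabla f$ does not vanish on $W$, then $f$ is generic in $F$ over $B$.
\item[(c)] If $g_B\geq2$ then $\g(\xi)$ is $W$ or $W\cap\xi^\perp$, and the preimage of $W$ in $\U\Delta$ is involutive.
\item[(d)] If $g_B=1$ and $\g(\xi)\subseteq\xi^\perp$, then $\dim W$ is even.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{rankone}, as a generic $\xi$ does not vanish on the given subspace. For (b), if $f$ is not generic then $df$ is killed by a nonzero operator in the $\partial_j$. Taking symbols, $\nabla f$ vanishes on each $\g(\xi)$.

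(c) Let $\xi,\eta$ be independent generics and $v\in\g(\eta)\cap\xi^\perp$. The maps $1+t\,v\otimes\eta$ fix $\xi$, so they preserve $\g(\xi)$. As $\eta$ does not vanish on $\g(\xi)$, we get
$$\g(\eta)\cap\xi^\perp\subseteq\g(\xi).$$
Choose independent generic $\eta_i$ such that the $\g(\eta_i)$ span $W$, and let $\xi$ be generic over them. By the display and $g_B\geq2$, any two $\g(\eta_i)$ meet nontrivially, so they share a vector outside $\xi^\perp$. Hence they all have the same image, a line, modulo $\sum_i\g(\eta_i)\cap\xi^\perp$. So this sum is $W\cap\xi^\perp$, and it is contained in $\g(\xi)$.

The obstruction to involutivity is the bracket $\omega:\Lambda^2W\to V/W$, which is a $B$-tensor. Lemma~\ref{rankone} gives $\xi(w)\omega(v,u)+\xi(u)\omega(w,v)=0$ for $v\in\g(\xi)$ and $u,w\in W$. So $\omega(\g(\xi),W\cap\xi^\perp)=0$. Either $\dim W\geq3$, or $\dim W=2$ and $\g(\xi)=W$. In both cases, varying $\xi$ shows $\omega=0$.

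(d) Let $v(\xi)$ span $\g(\xi)$. Invariance under $1+t\,v(\eta)\otimes\eta$ says that
$$\g\big(\xi-t\,\xi(v(\eta))\,\eta\big)\ \text{ is spanned by }\ v(\xi)+t\,\eta(v(\xi))\,v(\eta).$$
So the rational map $\xi\mapsto\g(\xi)$ has degree at most one on a generic line. It is nonconstant, hence given by a linear map $\Pi:V^*\to V$. As $\xi(\Pi\xi)=0$, this map is alternating, so its image $W$ has even dimension.
\end{proof}

Always $e(y/B)\geq g_B$. We need that equality can be achieved.

\begin{lemma}
\label{frames}
There is a coordinate system $y$ with $e(y/B)=g_B$.
\end{lemma}

\begin{proof}
Choose a coordinate system $y$ whose Kolchin locus over $B$ is minimal, and suppose $D\,dy\cap H_B$ is not small. Let $L_n$ be the field generated over $B$ by the derivatives of $y$ of order at most $n$, and filter $D\,dy$ by the spans $\U\,dL_n$. As $L_n$ is $\dd$-stable, linear disjointness shows that $\U\,dL_n\cap H_B$ is spanned by the $d^\flat h$ with $h\in L_n\cap F$. So for some $n$ and some such $h$, the symbol $\sigma\in\gr_n(D\,dy)$ of $d^\flat h$ is not torsion over $\Sym V$.

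Take a characteristic set for $y$ over $B$ with respect to an orderly ranking~\cite{Kolchin}. It provides $j_0>n+1$ and a nonzero $s$ of order at most $j_0$ with the following properties. For $j\geq j_0$, let $R_j$ be the $B$-algebra generated by $1/s$ and the derivatives of $y$ of order at most $j$. Then $R_{j+1}$ is a polynomial ring over $R_j$ in the parametric derivatives of order $j+1$. Moreover, the linear forms in these derivatives come from the graded pieces of a single finitely generated module over $R_{j_0}[\xi_1,\dots,\xi_m]$.

We may assume that the Jacobian of $y$ and the denominator of $h$ are invertible in $R_{j_0}$. When $n+|\alpha|=j+1$, the element $\partial^\alpha h$ is an affine function of the new variables over $R_j$, with linear part $\sigma(\partial^\alpha)\,\sigma$. These linear parts are linearly independent. By generic freeness, applied to the quotient by the submodule that $\sigma$ generates, we can change $s$ so that they remain independent at every point of $\operatorname{Spec}R_{j_0}$.

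Solving linear equations one order at a time, we find a point of $R=\bigcup R_j$ at which all $\partial^\alpha h$ with $n+|\alpha|>j_0$ vanish. So these elements generate a proper ideal of $R$. It is a differential ideal, since $\delta\partial^\alpha h=\sum_i(\delta y_i)\,\partial_i\partial^\alpha h$. A zero of it in $\U$ is a coordinate system in the locus of $y$. That zero is not generic, as the $\partial^\alpha h$ are nonzero. This contradicts the choice of $y$.
\end{proof}

The next two claims are further consequences of $\nmdeg(p)>2$.

\begin{claim}
\label{large}
$g_{Aab}\geq d$.
\end{claim}

\begin{proof}
Suppose not, and take $y$ with $e(y/Aab)=g_{Aab}<d$. By~\eqref{count} we have $e(aby/A)=g_A\leq e(y/A)$, so $a$ is small over $Ay$. Let $z$ be a maximal subtuple of $y$ that is generic over $A$ in a power of $F$. Then $a$ is small over $Az$. In particular, for some $n$, the transversal derivatives of $z$ of order at most $n$ are algebraically dependent over $Aa$.

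Let $z'=z+P(y)$, where $P$ is a tuple of polynomials of degree $n$ whose coefficients are elements of $\C$, algebraically independent over $Aaby$. Specialising $P$ to $0$ shows that $z'$ is generic over $A$. Choose $c$ with $(c,z')\equiv_A(a,z)$. The transversal derivatives of $z'$ of order at most $n$ are algebraically independent over $Aab$, but not over $Ac$. So $c\notin\acl(Aab)$. On the other hand $e(c/Aab)\leq e(y/Aab)<d$, so $c$ forks with $ab$, a contradiction.
\end{proof}

\begin{claim}
\label{nofunction}
No $f\in F$ is both generic over $A$ and small over $Aa$.
\end{claim}

\begin{proof}
Suppose $f$ is such, so that $e(a/Af)=d-1$. If $d>1$, let $a'$ be an independent copy of $a$ over $\acl(Af)$. Then $e(aa'/A)=2d-1$ and $a'\notin\acl(Aa)$, giving $\nmdeg(p)=1$.

So $d=1$. Take $f'$ such that $(b,f')$ is an independent copy of $(a,f)$, and take $\lambda\in\C$ generic over all of these. Choose $c$ with $(c,f+\lambda f')\equiv_A(a,f)$. Then $c$ is small over $Aab$, so it is algebraic over $Aab$. Moving $\lambda$ to some $\lambda'\neq\lambda$ over $\acl(Aabff')$ thus fixes $c$. So $f+\lambda f'$ and $f+\lambda'f'$ are both small over $Ac$, and hence so are $f$ and $f'$. This gives $2=e(ff'/A)\leq e(c/A)=1$.
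\end{proof}

By~\eqref{count} and Claim~\ref{large}, $g_A\geq3d$ and $g_{Aa}\geq2$. So Lemma~\ref{cartan}(c) applies to both $A$ and $Aa$. Suppose $W_{Aa}\neq W_A$. By the Frobenius theorem there is $f\in F$ whose gradient vanishes on $W_{Aa}$ but not on $W_A$. It lies in an $Aa$-definable field of constants properly inside $F$, so it is small over $Aa$. It is generic over $A$ by Lemma~\ref{cartan}(b). This contradicts Claim~\ref{nofunction}.

So $W_{Aa}=W_A$. Call this space $W$, and let $k$ be its dimension. Then
$$\g_A(\xi)=W,\qquad\g_{Aa}(\xi)=\g_{Ab}(\xi)=W\cap\xi^\perp,\qquad d=1,\qquad k\geq3.$$
The space $\g_{Aab}(\xi)\subseteq W\cap\xi^\perp$ has dimension $k-2$. By Lemma~\ref{cartan}(c) if $k\geq4$, and by (d) if $k=3$, we see that $W'=W_{Aab}$ is a hyperplane of $W$ and $\g_{Aab}(\xi)=W'\cap\xi^\perp$.

The picture is that $a$ and $b$ are volume forms on the leaves of $W$, up to scalars. We now recover the logarithmic derivative of their ratio.

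\begin{claim}
\label{form}
There is an $Aab$-tensor $\theta\in W^*$ with kernel $W'$.
\end{claim}

\begin{proof}
Choose $y$ so that $\nabla y_j$ vanishes on $W$ for $j>k$. These $y_j$ are small over $A$. So $\M_A$, modulo its small elements, is generated by $dy_1,\dots,dy_k$. As $g_A=k$, it is the free module $R^k$ over $R=\U[\partial_1,\dots,\partial_\ell]$, and its order filtration is canonical. The images $N_a,N_b\subseteq R^k$ of $D\,da$ and $D\,db$ have rank one, and their sum has rank two. The symbols of their elements vanish on
$$Z=\{(\xi,v)\in V^*\times W:\xi(v)=0\},$$
so they are multiples of $\xi(v)$.

Let $Q$ be the skew field of fractions of $R$, to which order and symbol extend. Let $r_a\in QN_a$ and $r_b\in QN_b$ be the vectors with first entry $\partial_1$. Both have symbol $\xi(v)$. The vector $r_b-r_a$ is nonzero and has first entry $0$. So its symbol restricts to a nonzero rational function $\gamma$ on $Z$, linear in $v$.

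This $\gamma$ does not depend on $y$. Indeed, consider pairs $r'_a\in N_a$, $r'_b\in N_b$ with a common nonzero symbol $\varphi(\xi)\xi(v)$, such that the symbol $\psi$ of $r'_b-r'_a$ does not vanish on $Z$. Such pairs exist, by clearing denominators. Writing $r'_a=qr_a$ and $r'_b=q'r_b$, we have
$$r'_b-r'_a=q'(r_b-r_a)+(q'-q)r_a.$$
The symbol of the last term vanishes on $Z$, so $\psi|_Z=\varphi\gamma$. Thus $\gamma$ is $\aut(\U/Aab)$-invariant. It is also defined over $F$, since $N_a$ and $N_b$ are $\dd$-stable. So its graph is an $Aab$-tensor.

As $r_b-r_a\in Q(N_a+N_b)$, the function $\gamma$ vanishes for $v\in\g_{Aab}(\xi)=W'\cap\xi^\perp$. So $\gamma=c(\xi)\theta_0(v)$, where $\theta_0\in W^*$ has kernel $W'$. By Lemma~\ref{rankone}, $\gamma$ is invariant under $1+t\,w\otimes\eta$ for generic $\eta$ and $w\in W'\cap\eta^\perp$. These maps fix $\theta_0$, and they move a generic $\xi$ along the line $\xi+\U\eta$. So $c$ is constant, and $\theta=c\,\theta_0$ is as required.
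\end{proof}

The exterior derivative $\omega$ of $\theta$ along $W$ is again an $Aab$-tensor. As in the proof of Lemma~\ref{cartan}(c), for $v\in\g_{Aab}(\xi)$ the form $\omega(v,\cdot)$ is a multiple of $\xi|_W$. So $\omega$ has nonzero radical if $k\geq4$. If $k=3$ it has nonzero radical by parity. By Lemma~\ref{cartan}(a) the radical contains the hyperplane $W'$, and so $\omega=0$.

Hence $\theta=\nabla f|_W$ for some $f\in F$. By Lemma~\ref{cartan}(b), $f$ is generic over $Aa$, and therefore so is $\lambda f$ for generic $\lambda\in\C$. So $\lambda\theta$ is conjugate to $\theta$ over $Aa$, while being small and nonalgebraic over $Aab$. This contradicts Lemma~\ref{foreign}(b).

We have shown that $\nmdeg(p)>2$ forces $p$ to be of Riccati type.

\medskip
Conversely, suppose $U(p)>1$ and the binding group acts as $\PGL_2(F)$ on $\PP^1(F)$. Then $F\neq\C$, and $3$-transitivity gives $\nmdeg(p)>2$. Given distinct realisations $a,b,c$, let $g$ be the unique unipotent element that fixes $a$ and sends $b$ to $c$. The orbit of $b$ under the smallest definable subgroup containing $g$ is an $Aabc$-definable set of rank one. So $\nmdeg(p)=3$. This proves the Theorem.
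\qed

\bigskip
\section{Some remarks on independent solutions}

\noindent
We first deduce the Corollary, working over $k=\acl(k)$. A type of Riccati type has four distinct dependent realisations, coming from a harmonic quadruple. So it is enough to prove the second statement. Assume that any three distinct nonalgebraic solutions are independent, and that none is of Riccati type.

Let $p\in S(k)$ be the type of a nonalgebraic solution. By the Theorem, $p$ is minimal. If it were locally modular and nontrivial, its lines would have at least three points, as in Section~\ref{modular}. This is against our assumption.

Suppose $p$ is not locally modular. Then it is almost $\C$-internal, and in fact $\C$-internal, since distinct realisations are not interalgebraic. We claim that $p^{(3)}$ is weakly orthogonal to $\C$. Otherwise, take $n\leq3$ least such that $f\in ka_1\cdots a_n\cap\C$ is outside $k$, for some independent realisations $a_1,\dots,a_n$. If $n=1$, moving $f$ to $f+1$ moves $a_1$ to a different realisation interalgebraic with it. If $n>1$, then $p$ is isolated, and $f=\varphi(a_n)$ for a map $\varphi:p(\U)\to\C$ with cofinite image, defined over $ka_1\cdots a_{n-1}$. Then infinitely many realisations have $\varphi$-value in $\mathbb Q$, and each of these forks with $a_1,\dots,a_{n-1}$. Both cases contradict our assumption. So the binding group is $3$-transitive on a curve, and by~\cite{Knop} $p$ is of Riccati type, again a contradiction.

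Hence all nonalgebraic solutions realise trivial minimal types over $k$. For these, pairwise independence implies independence.
\qed

\begin{remark}
\label{example}
Let $u$ be differentially transcendental over $\mathbb Q$, and consider
$$\delta_1x+x^2=u.$$
Given distinct solutions $x_1,x_2,x_3$, put $z=(x_3-x_2)/(x_3-x_1)$ and $s=x_1-x_2$. Then $\delta_1z/z=s$ and $\delta_1s/s=-(x_1+x_2)$. So $x_1,x_2,x_3$ and $u$ are all given by fixed differential rational functions of $z$, and $z$ is differentially transcendental. Hence all triples of distinct solutions have the same type over $u$, and so they are independent. The solutions realise one stationary type $p$, and the cross-ratio identifies them with $\PP^1(\C_{\delta_1})$. If $m\geq2$ then $U(p)$ is infinite and $\nmdeg(p)=3$. So the numbers three in the Theorem and four in the Corollary cannot be lowered.
\end{remark}

\begin{remark}
For $m=1$, it is also shown in~\cite{FJM} that one realisation suffices when the parameters are constants. We have not addressed that refinement for $m>1$.
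\end{remark}

\end{document}
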